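\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Spread rate of the truncated birth process with long range dispersion:
a short proof by a moving barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bezborodov, Di Persio, Krueger, and Tkachov proved that a branching random
walk on the line, with birth rate capped at $1$ and dispersion kernel of order
$|x|^{-2\alpha}$, spreads at most linearly when $\alpha>2$. We deduce this
theorem from one pathwise inequality and an elementary law of large numbers,
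and obtain an explicit bound on the speed. We also give short proofs of their
two companion results: the spread is superlinear for $\alpha\in(\frac12,2]$,
and the mesoscopic equation propagates exponentially fast for all
$\alpha>\frac12$.
\end{abstract}

\section{Introduction}

The subject of this note is the speed of the truncated birth process of
\cite{BDKLO18} when the dispersion kernel has polynomial tails. The main
theorem of Bezborodov, Di Persio, Krueger, and Tkachov \cite{BDKT20} says that
the speed is finite if the kernel decays with an exponent above four. Our
purpose is to give a simple proof of that theorem.

Without truncation the process is a branching random walk. Its rightmost
particle moves linearly under an exponential moment condition \cite{Big95},
superlinearly for semiexponential tails \cite{Gan00}, and exponentially fast
for polynomial tails \cite{Dur83}. Comparison with the branching random walk
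gives the linear bound in the shape theorem of \cite{BDKLO18}, but it cannot do
so for the kernels considered here. For the acceleration caused by heavy tails
in nonlocal evolution equations, see \cite{Gar11, FT18}.

Conditions for linear growth are known for several other models in which the
growth saturates. The question goes back to Mollison's work on spatial
epidemics \cite{Mol72}. Gou\'er\'e and Marchand \cite{GM08} treat Deijfen's
model by means of greedy paths, and Bezborodov and Krueger \cite{BK20} treat
the continuous-time frog model by comparison with percolation models. The
growth regimes of long-range first passage percolation were found by Chatterjee
and Dey \cite{CD16}, who recently described a regeneration structure for the
linear regime in dimension one \cite{CD26}.

For the truncated birth process, the only earlier proof we know of is the
original one \cite[Sections 3 and 5]{BDKT20}. It passes to a lattice model and
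dominates that model, viewed from its extreme particle, by an auxiliary
process. It then uses covariance estimates, a strong law for dependent
variables, Novikov's inequality, and a strong law for martingales, and returns
to continuous space by a second coupling. Of these steps we retain only a
strong law for martingales, which we prove in a few lines. The others are
replaced by inequality \eqref{key} below. This inequality holds along every
trajectory of the original process and comes down to one explicit double
integral.

Some of our ingredients are borrowed. From \cite{BDKT20} we take the use of the
cap behind the front and of the branching rate ahead of it, as well as the use
of a martingale with moments of order $p\in(1,2]$. The idea of fixing a large
speed and accounting only for the displacements that beat it appears in
\cite{GM08, BK20}. Lemma \ref{lln} is a continuous-time variant of Chow's
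strong law \cite{Cho65}, see also \cite[Theorem 2.18]{HH80}, and its proof is
the classical one. What we add is the weighted count of births relative to a
moving barrier, and the observation that this count controls its own
compensator.

The main result is Theorem \ref{linear}. The two other theorems of
\cite{BDKT20} are reproved as Theorems \ref{superlinear} and \ref{meso}. All
three are stated in Section \ref{sec model}. Section \ref{sec linear} contains
the whole proof of Theorem \ref{linear}. Theorems \ref{superlinear} and
\ref{meso} are proved in Sections \ref{sec superlinear} and \ref{sec meso}.

\section{The model, assumptions and results}\label{sec model}

Fix $\alpha>\frac12$, and let
\[
 a(z)=\frac{c_\alpha}{(1+z^2)^{\alpha}},\qquad z\in\R,
\]
with $c_\alpha$ chosen to make $a$ a probability density. For a finite set
$\eta\subset\R$ define the birth rate
\begin{equation}\label{rate}
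 b(x,\eta)=1\wedge\sum_{y\in\eta}a(x-y),\qquad x\in\R.
\end{equation}
The truncated birth process $(\eta_t)_{t\ge0}$ is the pure jump Markov process
which starts from $\eta_0=\{0\}$ and jumps from $\eta$ to $\eta\cup\{x\}$ at
rate $b(x,\eta)\,dx$. The total jump rate is at most the number of particles
$|\eta|$, so a.s.\ only finitely many births occur in a bounded time interval.

\begin{thm}[{\cite[Theorem 2.1]{BDKT20}}]\label{linear}
Let $\alpha>2$. There is a constant $\mathrm{C}_\alpha$ such that a.s.
\[
 \eta_t\subset[-\mathrm{C}_\alpha t,\mathrm{C}_\alpha t]
 \qquad\text{for all large } t.
\]
\end{thm}

\begin{rmk}
Our proof shows that one can take
$\mathrm{C}_\alpha=8c_\alpha+\frac{7}{(\alpha-2)\wedge1}$. It also covers other
finite initial conditions, other values of the cap, and processes with deaths;
see Remark \ref{extensions}.
\end{rmk}

The restriction on $\alpha$ cannot be relaxed.

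\begin{thm}[{\cite[Theorem 2.7]{BDKT20}}]\label{superlinear}
Let $\alpha\in(\frac12,2]$. For all $K_0,K_1>0$,
\[
 \P\big\{\eta_t\subset[-K_0-K_1t,K_0+K_1t]\text{ for all large }t\big\}=0.
\]
\end{thm}

The mesoscopic counterpart of $(\eta_t)$ is the equation
\begin{equation}\label{pde}
 \frac{\partial u}{\partial t}=1\wedge(a*u),\qquad u(\cdot,0)=u_0,
\end{equation}
where $*$ is convolution in the space variable. For this equation the value
$\alpha=2$ plays no special role.

\begin{thm}[{\cite[Theorem 2.8]{BDKT20}}]\label{meso}
Let $\alpha>\frac12$ and $0\le u_0\in L^\infty(\R)$, and let $u$ be the
classical $L^\infty(\R)$-valued solution to \eqref{pde}. Fix $\eps\in(0,1)$ and
$n\ge1$.
\begin{enumerate}
\item Suppose that $u_0\le Ca$, and that $u_0\ge\mu$ on $[x_0-\mu,x_0+\mu]$,
for some $C,\mu>0$ and $x_0\in\R$. Then for all large $t$,
\[
 \{x:u(x,t)\in[\tfrac1n,n]\}\subset
 \{x:e^{\frac{1-\eps}{2\alpha}t}\le|x|\le e^{\frac{1+\eps}{2\alpha}t}\}.
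\]
\item Suppose that $u_0(x)\le C\int_x^\infty a(y)\,dy$ for $x\in\R$, and that
$u_0\ge\mu$ on $(-\infty,\rho]$, for some $C,\mu>0$ and $\rho\in\R$. Then for
all large $t$,
\[
 \{x:u(x,t)\in[\tfrac1n,n]\}\subset
 \{x:e^{\frac{1-\eps}{2\alpha-1}t}\le x\le e^{\frac{1+\eps}{2\alpha-1}t}\}.
\]
\end{enumerate}
\end{thm}

\emph{Notation and conventions}. We write $\wedge$ and $\vee$ for minimum and
maximum, $r^+=r\vee0$, and $r^-=(-r)\vee0$. The $i$-th birth occurs at time
$t_i$ and place $x_i$, and $(t_0,x_0)=(0,0)$ stands for the initial particle.
Predictability refers to the natural filtration of $(\eta_t)$. The point
process of births and its compensator are
\[
 N=\sum_{i\ge1}\delta_{(t_i,x_i)},\qquad \nu(ds\,dx)=b(x,\eta_{s-})\,ds\,dx.
\]
In integrals against these measures, $\int_0^t$ means integration over
$(0,t]\times\R$. Besides the martingale convergence theorem we use only the two
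basic properties of a compensator, see e.g.\ \cite[Chapter II, Section
3]{IW89}. First, $\E\int g\,dN=\E\int g\,d\nu$ for every predictable
$g=g(s,x)\ge0$. Second, if in addition $g\le1$ and $\E\int g^2\,d\nu<\infty$,
then $\int_0^tg\,d(N-\nu)$ is a martingale bounded in $L^2$.

\emph{Outline of the proof of Theorem \ref{linear}}. A barrier moves to the
right at speed $v$, and jumps to any particle born ahead of it. Each particle
receives a weight at birth: one plus the overshoot if it is born ahead of the
barrier, and $(1+d)^{-p}$ if it is born at distance $d$ behind. Because of the
cap, weight is created behind the barrier at a bounded rate, provided that
$p>1$. The barrier runs away from every particle, so the rate at which a given
particle creates weight ahead of it is integrable in time. If
$2\alpha\ge2p+2$ and $v$ is large, the integral is at most half of the
particle's own weight. Hence the total weight grows at most linearly, and so
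does the barrier. The two conditions on $p$ are compatible exactly when
$\alpha>2$.

\section{Truncated process. Linear growth for $\alpha>2$}\label{sec linear}

We begin with the law of large numbers. It holds for every $\alpha>\frac12$.

\begin{lem}\label{lln}
Let $p\in(1,2]$, let $f=f(s,x)\ge0$ be predictable, and set
\begin{equation}\label{XQA}
 X_t=\int_0^tf\,dN,\qquad Q_t=\int_0^tf\,d\nu,\qquad
 A_t=\int_0^t(f\vee f^p)\,d\nu.
\end{equation}
Assume that a.s.\ $A_t<\infty$ for all $t$. Then a.s.\ for every $\eps>0$,
\[
 \sup_{t\ge0}\big(|X_t-Q_t|-\eps A_t\big)<\infty.
\]
\end{lem}

\begin{proof}
The process $(A_t)$ is continuous and adapted, so $g(s,x)=f(s,x)/(1+A_s)$ is
predictable and
\[
 \int_0^\infty g^p\,d\nu\le\int_0^\infty\frac{dA_s}{(1+A_s)^p}\le\frac1{p-1}.
\]
Split $M_t=\int_0^tg\,d(N-\nu)$ into the integrals over $\{g\le1\}$ and
$\{g>1\}$. On the first set $g^2\le g^p$, so the first integral is a martingale
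bounded in $L^2$. On the second set $g\le g^p$, so the second integral has
expected total variation at most $2/(p-1)$. Hence a.s.\ $(M_t)$ is bounded and
converges. Integrating by parts along each trajectory, we get
\[
 X_t-Q_t=\int_0^t(1+A_s)\,dM_s=M_t+\int_0^t(M_t-M_s)\,dA_s.
\]
Take a random $T<\infty$ such that $|M_t-M_s|\le\eps$ for $s,t\ge T$. Then
$|X_t-Q_t|\le(1+2A_T)\sup_s|M_s|+\eps A_t$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $p=(\alpha-1)\wedge2\in(1,2]$ and $v=8c_\alpha$. Since
$1+z^2\ge\frac12(1+|z|)^2$,
\begin{equation}\label{tail}
 a(z)\le\frac{c_\alpha}{(1+z^2)^{p+1}}\le\frac{v}{(1+|z|)^{2p+2}}.
\end{equation}

\emph{The barrier and the weights}. Define
\[
 B_t=\max_{i\ge0:\,t_i\le t}\big(x_i+v(t-t_i)\big),\qquad
 r_i=x_i-B_{t_i-}\quad(i\ge1),\qquad r_0=0.
\]
The barrier $(B_t)$ grows at speed $v$ between births and jumps by $r_i^+$ at
time $t_i$. In particular $B_{t_i}-x_i=r_i^-$, and
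\begin{equation}\label{escape}
 B_s-x_i\ge r_i^-+v(s-t_i),\qquad s\ge t_i.
\end{equation}
Let
\[
 w(r)=\begin{cases}(1+|r|)^{-p},& r\le0,\\ 1+r,& r>0,\end{cases}
\]
and define $X$, $Q$, $A$ by \eqref{XQA} with $f(s,x)=w(x-B_{s-})$. Thus
$X_t=\sum_{0<t_i\le t}w(r_i)$, a finite sum. As $r^+\le w(r)$,
\begin{equation}\label{front}
 \max\eta_t\le B_t\le vt+X_t.
\end{equation}

\emph{The pathwise inequality}. We claim that
\begin{equation}\label{key}
 A_t\le\frac{t}{p-1}+\frac{1+X_t}{2},\qquad t\ge0.
\end{equation}
Indeed, the substitution $x=B_s+r$ gives
\[
 A_t=\int_0^t\!\!\int_{-\infty}^0(1+|r|)^{-p}\,b(B_s+r,\eta_s)\,dr\,ds
    +\int_0^t\!\!\int_0^\infty(1+r)^p\,b(B_s+r,\eta_s)\,dr\,ds.
\]
The first term is at most $t/(p-1)$ because $b\le1$. In the second term we use
$b(x,\eta_s)\le\sum_{t_i\le s}a(x-x_i)$. By \eqref{tail} and \eqref{escape},
the contribution of the $i$-th particle is at most
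\begin{align*}
 \int_{t_i}^\infty\!\!\int_0^\infty(1+r)^p\,a(r+B_s-x_i)\,dr\,ds
 &\le\int_0^\infty\!\!\int_0^\infty\frac{v\,dr\,ds}{(1+r_i^-+r+vs)^{p+2}}\\
 &=\frac{(1+r_i^-)^{-p}}{p(p+1)}\le\frac{w(r_i)}2.
\end{align*}
Summing over all $i\ge0$ with $t_i\le t$, and noting that $w(r_0)=1$, we obtain
\eqref{key}.

\emph{Conclusion}. By \eqref{key}, $A_t$ is finite. Apply Lemma \ref{lln} with
$\eps=\frac12$. Since $Q_t\le A_t$, there is an a.s.\ finite random variable
$Z$ such that for all $t$
\[
 X_t\le\tfrac32A_t+Z\le\frac{3t}{2(p-1)}+\tfrac34(1+X_t)+Z,
 \qquad\text{whence}\qquad X_t\le\frac{6t}{p-1}+3+4Z.
\]
By \eqref{front}, a.s.\ $\max\eta_t\le\big(v+\frac7{p-1}\big)t$ for large $t$.
The same bound holds for $-\min\eta_t$, because $(-\eta_t)$ and $(\eta_t)$ have
the same law.
\end{proof}

\begin{rmk}\label{extensions}
Only upper bounds on the birth rate were used. The proof therefore applies to
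any process with a finite non-empty initial configuration whose predictable
birth intensity is at most $\kappa\,b(x,\eta_{s-})$, where $\kappa>0$ is a
constant and $\eta_s$ is the set of all particles that have appeared by time
$s$, alive or not. Take $v=8\kappa c_\alpha$, and put $t_i=r_i=0$ for each
initial particle. Then \eqref{escape} is unchanged, the right-hand side of
\eqref{front} gains the constant $\max\eta_0$, and \eqref{key} becomes
$A_t\le\frac{\kappa t}{p-1}+\frac12(|\eta_0|+X_t)$. The reflected process
satisfies the same assumption, which takes care of the negative direction.
\end{rmk}

\section{Superlinear growth for $\alpha\in(\frac12,2]$}\label{sec superlinear}

The mechanism is that of \cite[Section 4]{BDKT20}: the population is at least
of order $t^2$, and this forces births outside any linearly growing interval.
Lemma \ref{lln} allows us to dispense with comparison processes. If $f$ is an
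indicator, then $A_t=Q_t\le\int_0^t|\eta_s|\,ds<\infty$, and the lemma yields
L\'evy's form of the Borel--Cantelli lemma:
\begin{equation}\label{levy}
 X_t/Q_t\to1\quad\text{a.s.\ on }\{Q_\infty=\infty\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{superlinear}]
Let $c=1\wedge a(2)$, so that $b(x,\eta)\ge c$ whenever $x$ is within distance
$2$ of $\eta$. We apply \eqref{levy} three times.

First take $f(s,x)=\1\{1\le x-\max\eta_{s-}\le2\}$. Then $Q_t\ge ct$. Hence
a.s.\ for large $t$ the set $\eta_t$ contains at least $ct/2$ points with
mutual distances at least $1$, and consequently
$\int_\R b(x,\eta_t)\,dx\ge c^2t/2$.

Next take $f=1$. By the previous step $\liminf Q_t/t^2\ge c^2/4$, so a.s.\
$|\eta_t|\ge c^2t^2/5$ for large $t$.

Finally, let $K=K_1+1$ and take $f(s,x)=\1\{Ks<x\le2Ks\}$. The event in the
theorem is contained in
$E=\{\eta_s\subset[-Ks,Ks]\text{ for all large }s\}$. Since $\alpha\le2$, there
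is $c'>0$ such that a.s.\ on $E$, for large $s$ and all $x\in(Ks,2Ks]$,
\[
 b(x,\eta_s)\ge1\wedge\big(|\eta_s|\,a(3Ks)\big)\ge c's^{-2}.
\]
So $dQ_s/ds\ge c'K/s$ for almost all large $s$, and $Q_\infty=\infty$. By
\eqref{levy}, a.s.\ on $E$ infinitely many births satisfy $x_i>Kt_i$. As
$t_i\to\infty$, this is incompatible with $E$. Hence $\P(E)=0$.
\end{proof}

\section{Mesoscopic equation}\label{sec meso}

The map $h\mapsto1\wedge(a*h)$ is Lipschitz on $L^\infty(\R)$. Therefore
\eqref{pde} has a unique solution, which is the limit of the Picard iterates,
started from zero, for the equation
\begin{equation}\label{integral}
 u(x,t)=u_0(x)+\int_0^t1\wedge(a*u)(x,s)\,ds.
\end{equation}
Let $a^{*j}$ be the $j$-fold convolution of $a$, with $a^{*0}*u_0=u_0$.
Induction over the iterates gives
\begin{equation}\label{series}
 0\le u(\cdot,t)\le\sum_{j\ge0}\frac{t^j}{j!}\,a^{*j}*u_0.
\end{equation}
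In particular $u$ is non-decreasing in $t$. We work with versions of $u_0$ and
$u$ for which \eqref{integral} and the assumptions of Theorem \ref{meso} hold
at every $x$.

To treat both parts of the theorem together, put
\[
 \begin{array}{llll}
 \beta=2\alpha,&\quad\varphi(x)=a(x),&\quad D(r)=\{x:|x|\le r\}
   &\quad\text{in case 1},\\[3pt]
 \beta=2\alpha-1,&\quad\varphi(x)=\int_x^\infty a(y)\,dy,&\quad
   D(r)=\{x:x\le r\}&\quad\text{in case 2}.
 \end{array}
\]
The upper estimate comes from a bound of Kesten's type for convolution powers.
This method is developed for general subexponential densities in \cite{FT18};
for our kernel the bound is elementary.

\begin{lem}\label{upper}
Under the assumptions of Theorem \ref{meso}, for every $\delta>0$ there is
$C_\delta$ such that $u(x,t)\le C_\delta e^{(1+\delta)t}\varphi(x)$ for all $x$
and $t$.
\end{lem}

\begin{proof}
If $z_1+\dots+z_j=x$, then $|z_i|\ge|x|/j$ for some $i$. In the integral
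defining $a^{*j}(x)$, bound the corresponding factor by $a(x/j)$ and integrate
out the others. This gives
\[
 a^{*j}(x)\le j\,a(x/j)\le j^{1+2\alpha}a(x),\qquad j\ge1.
\]
Since $\varphi$ is either $a$ or $a*\1_{(-\infty,0]}$, and $u_0\le C\varphi$,
it follows that
$a^{*j}*u_0\le C(j+1)^{1+2\alpha}\varphi\le C_\delta(1+\delta)^j\varphi$ for
$j\ge0$. Substitute this into \eqref{series}.
\end{proof}

For the lower estimate we keep only displacements of bounded length after
time~$1$.

\begin{lem}\label{lower}
Let $L>0$, $m\in(0,1)$, $q=\int_{-L}^La(y)\,dy$, and $T=q^{-1}\ln(1/m)$. If
$u(\cdot,1)\ge m$ on $D(r)$, then
\[
 u(x,t)\ge\tfrac q2(t-1-T),\qquad x\in D\big(r-(2T+2)L\big),\quad t\ge1+T.
\]
\end{lem}

\begin{proof}
Let $P_k(s)=m\sum_{j=0}^k(qs)^j/j!$, and note that $P_k\le me^{qT}=1$ on
$[0,T]$. We show by induction that
\begin{equation}\label{induction}
 u(x,1+s)\ge P_k(s),\qquad x\in D(r-kL),\quad s\in[0,T].
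\end{equation}
For $k=0$ this is monotonicity in time. If \eqref{induction} holds for $k$ and
$x\in D(r-(k+1)L)$, then $1\wedge(a*u)(x,1+s)\ge qP_k(s)$ on $[0,T]$. Hence
$u(x,1+s)\ge m+q\int_0^sP_k=P_{k+1}(s)$, as required.

Now take $k=\lceil2T\rceil$. The number $P_k(T)$ is the probability that a
Poisson variable with mean $qT\le T$ does not exceed $k$, so
$P_k(T)\ge\frac12$ by Markov's inequality. From time $1+T$ onwards we therefore
have $u\ge\frac12$ on $D(r-kL)$, and so $\partial_tu\ge\frac q2$ on
$D(r-(k+1)L)$. It remains to integrate and to note that $k+1\le2T+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meso}]
Put $R_\pm=e^{(1\pm\eps)t/\beta}$. Outside $D(R_+)$ the function $\varphi$ is
at most a constant times $R_+^{-\beta}=e^{-(1+\eps)t}$. By Lemma \ref{upper}
with $\delta=\eps/2$, for large $t$ we have $u(\cdot,t)<\frac1n$ outside
$D(R_+)$.

By \eqref{integral}, $u(\cdot,1)\ge1\wedge(a*u_0)$. On $D(r)$, $r\ge1$, the
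function $a*u_0$ is at least $2\mu^2a(r+|x_0|+\mu)$ in case 1, and at least
$\mu\varphi(r-\rho)$ in case 2. So there is $c\in(0,1)$ such that
$u(\cdot,1)\ge cr^{-\beta}$ on $D(r)$ for all $r\ge1$. Choose $L$ with
$q>1-\eps$, and apply Lemma \ref{lower} with $r=2R_-$ and $m=cr^{-\beta}$. Here
$T=\frac{1-\eps}{q}\,t+O(1)$, so $t-1-T\to\infty$, while $(2T+2)L\le R_-$ for
large $t$. Hence for large $t$ we have $u(\cdot,t)>n$ on $D(R_-)$.

Thus the set $\{x:u(x,t)\in[\frac1n,n]\}$ is eventually contained in
$D(R_+)\setminus D(R_-)$, which proves both inclusions.
\end{proof}

\end{document}
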